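\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZP}{\mathbb{Z}_{(p)}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\s}{\mathfrak{s}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\bs}{\mathsf{s}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\upI}[2]{\t^{#1}{\uparrow^{#2}}}
\newcommand{\upa}[2]{\t^{#1|#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
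\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\Std}{Std}

\begin{document}

\title[Denominators of Young's seminormal basis vectors]{Closed formulae for the denominators of Young's seminormal basis vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda\subseteq\nu$ be partitions, and let $\dd$ be the denominator of Young's seminormal basis vector indexed by the largest standard $\nu$-tableau extending the initial $\lambda$-tableau. We give a closed formula for $\dd$ whenever $\nu/\lambda$ is a row. For arbitrary $\lambda$ and $\nu$, we determine the $p$-part of $\dd$ for every prime $p$ exceeding the number of diagonals spanned by $\nu/\lambda$. In particular, we decide for all $\lambda$, $m$ and $p$ whether the canonical morphism $\Delta(\lambda+(m))\to\Delta(\lambda)\otimes\Delta(m)$ of Weyl modules splits over $\ZP$. We also show that a formula at the remaining primes would determine the greatest common divisor of the Gram matrix of every Specht module.
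\end{abstract}

\maketitle

\section{Introduction}

The dual Specht module $S^\QQ_\nu$ of a symmetric group carries two classical bases indexed by the standard $\nu$-tableaux. The standard basis $\{e_\t\}$ spans an invariant lattice $S^\ZZ_\nu$, while Young's seminormal basis $\{f_\t\}$ diagonalises the Jucys--Murphy elements. The \emph{denominator} $\dd_\t$ is the order of $f_\t$ in $S^\QQ_\nu/S^\ZZ_\nu$. Ryom-Hansen \cite{RH} gave recursions for the change of basis, and Armon and Halverson \cite{AH} described it by sums over weighted paths, but the exact denominators cannot be read off from either description.

These numbers govern a splitting problem for Weyl modules. Fang, Lim and Tan \cite{FLT1} proved that the Jantzen filtration of $\Delta(\lambda)$ embeds in that of $\Delta(\lambda+\mu)$ whenever the canonical morphism $\iota_{\lambda,\mu}:\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu)$ splits over $\ZP$. When $[\lambda+\mu]$ consists of $[\lambda]$ and $[\mu]$ placed side by side, they reduced the splitting to the computation of $\dd_{\upI{\lambda}{\lambda+\mu}}$. Here $\upI{\lambda}{\nu}$ is the largest standard $\nu$-tableau extending the initial $\lambda$-tableau.

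In \cite{FLT2} the same authors studied $\dd_{\upI{\lambda}{\nu}}$ for general $\lambda\subseteq\nu$. They found closed formulae when $\nu/\lambda$ is a single node, when $\lambda$ has two rows, and when $\lambda$ is a hook and $\nu=\lambda+(m)$. Otherwise they obtained reductions, upper bounds and some special values. A general formula was left open even for $\lambda=(k,\ell^s)$ and $\nu=\lambda+(m)$.

Our first result (Theorems \ref{thm:vector} and \ref{thm:row}) gives the vector $f_{\upI{\lambda}{\lambda+(m)}}$ and its denominator for all $\lambda$ and $m$. Our second (Theorem \ref{thm:large}) applies to all $\lambda\subseteq\nu$, and determines the denominator away from the primes that are small compared with $\nu/\lambda$. Our third (Theorem \ref{thm:gram}) identifies an obstacle at those primes.

To state them together, we write $v_p$ for the $p$-adic valuation, $\pi_i(\kappa)$ for the product of the hook lengths in row $i$ of a partition $\kappa$, and $\hh^\kappa=\prod_i\pi_i(\kappa)$. Partitions are extended by zero parts.

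\begin{thm}\label{thm:summary}
Let $\lambda=(\lambda_1,\dots,\lambda_r)$, with $\lambda_r>0$, and $\nu=(\nu_1,\dots,\nu_t)$ be partitions with $[\lambda]\subsetneq[\nu]$. Put $\dd=\dd_{\upI{\lambda}{\nu}}$.
\begin{enumerate}
\item For $i\le r$, let
\[
\dd_i=\frac{\pi_i(\lambda)}{\gcd_\kappa\pi_i(\kappa)},
\]
where $\kappa$ runs over the partitions that agree with $\lambda$ in the first $i$ rows and satisfy $0\le\lambda_j-\kappa_j\le\nu_i-\lambda_i$ for all $j$. Then $\dd$ divides $\dd_1\dotsm\dd_{r-1}$, with equality if $\nu_i>\lambda_i$ for at most one $i<r$.

\item For $1\le i\le t$ and $j\ge1$, put $c_{ij}=\lambda_i-\lambda_j+j-i$. For $z\ge1$, let $\rho_z$ be the largest number of pairs $(i,j)$, no two with the same $i$ or the same $j$, such that $c_{ij}\le z\le c_{ij}+\nu_i-\lambda_i$. Put
\[
\Lambda_z=\rho_z-\#\{(i,j)\mid c_{ij}=z\}.
\]
Let $h$ be the size of the smallest integer interval containing the residues of all nodes of $\nu/\lambda$. Then
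\[
v_p(\dd)=\sum_{z\ge1}\Lambda_z\,v_p(z)\qquad\text{for every prime }p>h.
\]

\item Let $g_\lambda$ be the greatest common divisor of the entries of the Gram matrix of $S^\ZZ_\lambda$. Then $\dd$ divides $\hh^\lambda/g_\lambda$, with equality if $\nu_r\ge|\lambda|$.
\end{enumerate}
\end{thm}

Part (1) contains the closed formulae of \cite[Theorem 1.1(1),(2)]{FLT2}, and evaluates every denominator occurring in \cite[Theorem 1.1(3),(6)]{FLT2}. In part (2), the condition $p>h$ cannot be weakened to $p\ge h$ (Example \ref{eg:large}). In the side-by-side case, $h$ is the largest hook length of $\mu$, so that only finitely many primes are excluded, independently of $\lambda$.

We do not obtain a formula for all $\lambda$, $\nu$ and $p$: the primes $p\le h$ remain open when at least two of the first $r-1$ rows are lengthened. By part (3), such a formula would determine $g_\lambda$ for every $\lambda$. That problem goes back to James \cite[\S10]{James}, and to our knowledge only partial results are available \cite{Fayers,JM,Ercan}.

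The paper is organised as follows. Section \ref{sec:prelim} fixes notation and proves a combinatorial lemma. Section \ref{sec:row} treats $\nu=\lambda+(m)$, and Section \ref{sec:large} treats general $\nu$ at the primes $p>h$. Section \ref{sec:last} contains the comparison with $g_\lambda$ and the splitting criteria.

\begin{rem}\hfill
\begin{enumerate}
\item Under Schur--Weyl duality, the vector of Section \ref{sec:row} comes from a power of a classical lowering operator, or equivalently from the extremal projector of \cite{AST}. Shchigolev \cite{Shch} studied modular versions of such powers, with exponent less than $p$, on simple modules. What yields the denominator here is that all coefficients in the column tabloid basis are products.
\item Section \ref{sec:large} uses intertwining operators of the degenerate affine Hecke algebra. Nazarov and Tarasov \cite{NT} introduced the rank of a skew diagram as the order of a pole of such an operator. In characteristic zero, maximal matchings are known to control products of ladder representations and the corresponding pole orders \cite{LM,Droschl}. Proposition \ref{prop:poles} is a bound of this kind, which we prove directly. Lemma \ref{lem:add} adapts an argument of Kang, Kashiwara, Kim and Oh \cite{KKKO}.
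\end{enumerate}
\end{rem}

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{FLT2}. We write $[a,b]=\{k\in\ZZ\mid a\le k\le b\}$ and $\bs_i=(i,i+1)$. The residue of the node $(i,j)$ is $j-i$. For a standard tableau $\s$, the subtableau on $[1,k]$ is $\s{\downarrow_k}$, and $\s\unrhd\vv$ means that $\Shape(\s{\downarrow_k})$ dominates $\Shape(\vv{\downarrow_k})$ for all $k$.

The initial tableau $\t^\lambda$ is filled row by row, and $d(\s)$ is the permutation taking $\t^\lambda$ to $\s$. If $\s$ has shape $\lambda\subseteq\nu$, then $\s{\uparrow^\nu}$ is obtained from $\s$ by filling $\nu/\lambda$ row by row with the remaining integers. We abbreviate $\upI{\lambda}{\lambda+(m)}$ to $\upa{\lambda}{m}$.

\subsection{Dual Specht modules}
Let $R_\s$ and $C_\s$ be the row and column stabilisers of a $\nu$-tableau $\s$, and let $\{\s\}$ be its row tabloid. The signed permutation module $\tilde M^\nu_\ZZ$ is spanned by symbols $[\s]$, subject to $[\gamma\s]=\sgn(\gamma)[\s]$ for $\gamma\in C_\s$. It has an invariant form for which these symbols, taken up to sign, are orthonormal. The vectors $e_\s=\sum_{w\in R_\s}[w\s]$ depend only on $\{\s\}$ and span $S^\ZZ_\nu$, and those with $\s\in\Std(\nu)$ form a basis. We have
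\begin{equation}\label{E:pairing}
\langle e_\vv,[\s]\rangle=\sum_{\gamma\in C_\s,\ \{\gamma\s\}=\{\vv\}}\sgn(\gamma).
\end{equation}
For standard $\s$ and $\vv$, this equals $1$ if $\vv=\s$, and vanishes unless $\vv\unlhd\s$. Hence $S^\ZZ_\nu=S^\QQ_\nu\cap\tilde M^\nu_\ZZ$.

\subsection{Young's seminormal basis}
The following facts may be found in \cite[Chapter 3]{Mathas} and \cite[Section 2]{FLT2}. For $\s\in\Std(\nu)$, the difference $f_\s-e_\s$ is a linear combination of the $e_\vv$ with $\vv\rhd\s$. The Jucys--Murphy element $L_k=\sum_{j<k}(j,k)$ acts on $f_\s$ by the residue $\res_\s(k)$ of the node containing $k$, and these residues determine $\s$. With $\varrho=\res_\s(i+1)-\res_\s(i)$,
\begin{equation}\label{E:seminormal}
\bs_if_\s=\varrho^{-1}f_\s+
\begin{cases}
0&\text{if }\varrho=\pm1,\\
f_{\bs_i\s}&\text{if }\varrho\le-2,\\
(1-\varrho^{-2})f_{\bs_i\s}&\text{if }\varrho\ge2.
\end{cases}
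\end{equation}
It follows from the previous subsection that $\langle f_\t,[\t]\rangle=1$, and that $\dd_\t$ is the least common denominator of the numbers $\langle f_\t,[\s]\rangle$, where $\s$ runs over all $\nu$-tableaux.

Let $\lambda\subseteq\nu$ and $n=|\lambda|$, and let $\Pi_\lambda\in\QQ\sym n$ be the primitive central idempotent labelled by $\lambda$. It fixes $f_\s$ if $\Shape(\s{\downarrow_n})=\lambda$, and kills $f_\s$ otherwise. Every standard $\s\rhd\upI{\lambda}{\nu}$ has $\Shape(\s{\downarrow_n})\rhd\lambda$, so
\begin{equation}\label{E:projection}
f_{\upI{\lambda}{\nu}}=\Pi_\lambda\,e_{\upI{\lambda}{\nu}}.
\end{equation}

\begin{prop}[{\cite[Theorem 1.1(4),(5)]{FLT2}}]\label{prop:FLT}
Let $\lambda\subseteq\nu$, where $\lambda$ has $r$ nonzero parts.
\begin{enumerate}
\item $\dd_{\upI{\lambda}{\nu}}=\dd_{\upI{\lambda}{(\nu_1,\dots,\nu_{r-1},\lambda_r)}}$.
\item If $\lambda_1=\nu_1$ and $r\ge2$, then deleting the first rows of $\lambda$ and $\nu$ does not change $\dd_{\upI{\lambda}{\nu}}$.
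\item If $m\in[1,\nu_1-\lambda_1]$, then $\dd_{\upI{\lambda}{\nu}}$ divides $\dd_{\upa{\lambda}{m}}\,\dd_{\upI{\lambda+(m)}{\nu}}$.
\end{enumerate}
\end{prop}

\subsection{Skew diagrams}
For a partition $\alpha$, possibly empty, put $\BB(\alpha)=\{\alpha_i-i\mid i\ge1\}$. Let $\sigma=\alpha/\beta$ be a skew diagram, and let $n_y=n_y(\sigma)$ be the number of its nodes of residue $y$. Counting the rows that end at residue $y$ and those that start at residue $y+1$ gives
\begin{equation}\label{E:beads}
n_y-n_{y+1}=\one_{\BB(\alpha)}(y)-\one_{\BB(\beta)}(y).
\end{equation}
The \emph{rank} of $\sigma$ is
\begin{equation}\label{E:rank}
\rk\sigma=|\BB(\alpha)\setminus\BB(\beta)|=\sum_{y\notin\BB(\beta)}(n_y-n_{y+1})=\sum_y n_y^2-\sum_y n_yn_{y+1},
\end{equation}
the last expression being $\frac12\sum_y(n_y-n_{y+1})^2$. For $\beta\subseteq\eta\subseteq\alpha$, we call $\eta/\beta$ an \emph{initial} and $\alpha/\eta$ a \emph{final} subdiagram of $\sigma$.

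Given skew diagrams $\sigma,\tau$ and $z\in\ZZ$, a \emph{$z$-pair} consists of an initial subdiagram $\sigma'$ of $\sigma$ and a final subdiagram $\tau'$ of $\tau$ with $n_{y+z}(\sigma')=n_y(\tau')$ for all $y$. Let $\Lambda_z(\sigma,\tau)$ be the largest rank of $\sigma'$ in a $z$-pair. It is zero for all but finitely many $z$.

\begin{lem}\label{lem:matching}
In the notation of Theorem \ref{thm:summary}, $\Lambda_z(\nu/\lambda,\lambda)=\Lambda_z$ for all $z\ge1$. The maximum is attained by a $z$-pair $(\sigma',\tau')$ in which corresponding connected components of $\sigma'$ and $\tau'$ are translates of each other.
\end{lem}

\begin{proof}
Put $B=\BB(\lambda)$ and $Y=B+z$. Let $\lambda\subseteq\alpha\subseteq\nu$ and $A=\BB(\alpha)$. By \eqref{E:beads}, $(\alpha/\lambda,\lambda/\beta)$ is a $z$-pair precisely when $\BB(\beta)+z$ has indicator function $\one_Y+\one_B-\one_A$. Such a partition $\beta$ exists if and only if
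\begin{equation}\label{E:admissible}
B\cap Y\subseteq A\subseteq B\cup Y.
\end{equation}
The inclusion $\beta\subseteq\lambda$ is then automatic, because $n_y(\lambda)-n_y(\beta)=n_{y+z}(\alpha/\lambda)\ge0$. If $A_0$ and $B_0$ consist of the $t$ largest elements of $A$ and $B$, then \eqref{E:admissible} gives $\rk(\alpha/\lambda)=|A_0\cap Y|-|B_0\cap Y|$.

Both endpoints of the intervals $[\lambda_i-i,\nu_i-i]$, $i\in[1,t]$, decrease with $i$. So as $\alpha$ varies, $A_0$ runs over the transversals of these intervals, which are the bases of a transversal matroid. The rank of $Y$ in this matroid is $\rho_z$, and $|B_0\cap Y|=\#\{(i,j)\mid c_{ij}=z\}$. Thus $\rk(\alpha/\lambda)\le\Lambda_z$. To attain equality, extend $B_0\cap Y$ to a maximal independent subset of $Y$, and extend this to a basis using elements of $B_0$. The result satisfies \eqref{E:admissible}.

Among the $\alpha$ attaining the maximum, choose one of least size, and write $n_y=n_y(\alpha/\lambda)$. We claim that $\one_A(y)=\one_Y(y)$ whenever $n_y,n_{y+1}>0$. Suppose first that $y\in A\setminus Y$, so that $y\in B$. Take the largest $y'<y$ with $n_{y'}<n_{y'+1}$. Then $y'\in B\setminus A$, and $n$ is positive on $[y'+1,y]$; replace $y$ by $y'$ in $A$. Suppose next that $y\in Y\setminus A$, so that $y\notin B$. Take the least $y'>y$ with $n_{y'}>n_{y'+1}$. Then $y'\in A\setminus B$, and $n$ is positive on $[y+1,y']$; replace $y'$ by $y$ in $A$. In both cases $n$ is lowered by one on the stated interval, while \eqref{E:admissible} and the rank are preserved. This contradicts minimality and proves the claim.

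The components of $\alpha/\lambda$ correspond to the maximal intervals on which $n$ is positive. Within a component, the last node of residue $y+1$ lies directly above the last node of residue $y$ if $y\in A$, and directly to its right otherwise. The same rule holds for $\lambda/\beta$, with $Y$ in place of $A$ and residues shifted by $z$. Corresponding components therefore have the same outer rim and the same diagonal lengths, so they are translates.
\end{proof}

\section{Young's seminormal basis vector $f_{\upa{\lambda}{m}}$}\label{sec:row}

In this section $\lambda=(\lambda_1,\dots,\lambda_r)$ is a partition of $n$ with $\lambda_r>0$ and $r\ge2$, and $\nu=\lambda+(m)$ with $m\ge1$. Put
\[
c_l=\lambda_1-\lambda_l+l-1\qquad(l\in[2,r]).
\]
As in \cite{FLT2}, we colour the integers in $[1,n+m]$: the colour $\chi(k)$ is $j$ if $k$ lies in row $j$ of $\t^\lambda$, and is $r+1$ if $k>n$.

Let $(X_{ij})$ be an $r\times(r+1)$ matrix of indeterminates. For a $\nu$-tableau $\s$ and any map $\chi':[1,n+m]\to[1,r+1]$, let $P_{\s,\chi'}$ be the following product over the columns of $\s$. A column whose entries have $\chi'$-values $j_1,\dots,j_k$, read downwards, contributes the minor $\det(X_{a,j_b})_{a,b\in[1,k]}$. Write $P_\s=P_{\s,\chi}$, and let $\mathcal P$ be the span of all the $P_{\s,\chi'}$.

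The elements of $\mathcal P$ have degree $\nu_a$ in row $a$ of the matrix, and are unchanged when a multiple of a row is added to a lower row. By the \emph{weight} of a polynomial we mean its multidegree in the columns. The operator $E_{ij}=\sum_aX_{aj}\,\partial/\partial X_{ai}$ sends $P_{\s,\chi'}$ to the sum of the polynomials obtained by changing one value of $\chi'$ from $i$ to $j$.

Let $\xi_2,\dots,\xi_r$ be variables and $\xi_1=1$. Let $G$ be the $r\times(r+1)$ matrix whose entry $G_{aj}$ is $0$, $1$ or $\xi_a$ according as $j<a$, $j=a$ or $j>a$. Define
\[
I(Q)=\int_{[0,1]^{r-1}}Q\,\prod_{l=2}^rc_l(1-\xi_l)^{c_l-1}\,d\xi_l,\qquad \Phi(P)=I(P(G)).
\]
For integers $c\ge1$ and $a,b\ge0$, we have the beta integral
\begin{equation}\label{E:beta}
\int_0^1\xi^a(1-\xi)^{c+b-1}d\xi=\frac{a!}{(c+b)(c+b+1)\dotsm(c+b+a)}=\sum_{k=0}^a\binom ak\frac{(-1)^k}{c+b+k}.
\end{equation}

Call a column of length $k$ \emph{plain} if its colours are $1,\dots,k$. Say that it has \emph{type} $(i,k,j)$, where $i\le k<j$, if its set of colours is $([1,k]\setminus\{i\})\cup\{j\}$.

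\begin{lem}\label{lem:minors}
Arrange the colours of a column in increasing order. At $G$, its minor equals $1$ if the column is plain, equals $\xi_i\prod_{l=i+1}^k(\xi_l-1)$ if it has type $(i,k,j)$, and vanishes otherwise.
\end{lem}

\begin{proof}
The columns of $G$ with index greater than $k$ agree in the first $k$ rows, which gives the vanishing. The plain case is clear. For type $(i,k,j)$, the minor equals the one with rows $i,\dots,k$ and columns $i+1,\dots,k,j$. Subtracting from each column its predecessor gives a lower triangular matrix with diagonal $\xi_i,\xi_{i+1}-1,\dots,\xi_k-1$.
\end{proof}

\begin{lem}\label{lem:parts}
Let $1\le i<j\le r$. If $P\in\mathcal P$ is such that $E_{ij}P$ has weight $(\lambda_1,\dots,\lambda_r,m)$, with $P$ itself homogeneous in each column, then $\Phi(E_{ij}P)=0$.
\end{lem}

\begin{proof}
For $j>i+1$ we have $E_{ij}=[E_{i+1,j},E_{i,i+1}]$, so by induction we may assume that $j=i+1$. Then $P$ has degree $\lambda_i+1$ in column $i$ and degree $\lambda_{i+1}-1$ in column $i+1$. Put $Q=P(G)$ and $\partial_l=\partial/\partial\xi_l$.

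Work modulo $\varepsilon^2$. The value $(E_{i,i+1}P)(G)$ is the coefficient of $\varepsilon$ in the value of $P$ at the matrix obtained from $G$ by adding $\varepsilon$ times column $i+1$ to column $i$. In that matrix, divide column $i$ by $1+\varepsilon$, subtract $\varepsilon$ times row $i$ from row $i+1$, and divide rows $i$ and $i+1$ by $1-\varepsilon(1-\xi_i)$ and $1-\varepsilon\xi_i$ respectively. The result is $G$ with $\xi_i$ and $\xi_{i+1}$ replaced by $\xi_i+\varepsilon\xi_i(1-\xi_i)$ and $\xi_{i+1}-\varepsilon\xi_i(1-\xi_{i+1})$. Hence
\begin{align*}
(E_{i,i+1}P)(G)={}&\bigl(\lambda_i+1-\nu_i(1-\xi_i)-\nu_{i+1}\xi_i\bigr)Q\\
&+\xi_i(1-\xi_i)\partial_iQ-\xi_i(1-\xi_{i+1})\partial_{i+1}Q,
\end{align*}
where the term with $\partial_i$ is absent if $i=1$.

Every monomial of $P$ has degree $\lambda_{i+1}$ in row $i+1$ but smaller degree in column $i+1$. So $Q$ vanishes at $\xi_{i+1}=0$, and integration by parts gives
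\begin{align*}
I\bigl(\xi_i(1-\xi_{i+1})\partial_{i+1}Q\bigr)&=c_{i+1}I(\xi_iQ),\\
I\bigl(\xi_i(1-\xi_i)\partial_iQ\bigr)&=(c_i+1)I(\xi_iQ)-I(Q)\qquad(i\ge2).
\end{align*}
Thus $\Phi(E_{i,i+1}P)$ equals $(\lambda_i-\lambda_{i+1}+c_i+1-c_{i+1})I(\xi_iQ)$ if $i\ge2$, and $(\lambda_1+1-\lambda_2-c_2)I(Q)$ if $i=1$. Both are zero.
\end{proof}

\begin{thm}\label{thm:vector}
We have
\[
f_{\upa{\lambda}{m}}=\sum_{\vv}\ \prod_{l=2}^r\binom{c_l+k_l(\vv)}{k_l(\vv)}^{-1}e_\vv,
\]
where $\vv$ runs over the row standard $\nu$-tableaux in which every entry of row $l$ has colour at least $l$, for all $l$, and $k_l(\vv)$ is the number of entries of row $l$ with colour greater than $l$. Moreover, $\langle f_{\upa{\lambda}{m}},[\s]\rangle=\Phi(P_\s)$ for every $\nu$-tableau $\s$.
\end{thm}

\begin{proof}
Let $F$ be the sum in the statement, and put $X^\vv=\prod_{(a,b)\in[\nu]}X_{a,\chi(\vv(a,b))}$. By \eqref{E:beta}, $F=\sum_\vv\Phi(X^\vv)e_\vv$, summed over all row standard $\vv$. So $\langle F,[\s]\rangle=\Phi(P_\s)$ by \eqref{E:pairing}. In particular, $F$ is fixed by every permutation preserving the colours.

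Let $k\le n$ have colour $j$, and let $i<j$. Let $\chi'$ be obtained from $\chi$ by giving $k$ the colour $i$. By Lemma \ref{lem:parts},
\[
\Bigl\langle F+\sum_{\chi(k')=i}(k',k)F,\ [\s]\Bigr\rangle=\Phi(E_{ij}P_{\s,\chi'})=0
\]
for all $\s$. Hence each colour $i<j$ contributes $-F$ to $L_kF$, and each $k'<k$ of colour $j$ contributes $F$. That is, $L_kF=\res_{\t^\lambda}(k)F$ for all $k\le n$.

Since $\upa{\lambda}{m}$ is the only standard $\nu$-tableau extending $\t^\lambda$, it follows that $F$ is a multiple of $f_{\upa{\lambda}{m}}$. Both vectors pair to $1$ with $[\upa{\lambda}{m}]$, by Lemma \ref{lem:minors}, so they are equal.
\end{proof}

The tableaux in Theorem \ref{thm:vector} need not be standard. For the shapes studied in \cite[Section 4]{FLT2}, the coefficients in the standard basis are products too. A standard tableau is \emph{colour-semistandard} if its colours increase strictly down each column. Only these tableaux occur in the expansion of $f_{\upa{\lambda}{m}}$ in the standard basis \cite[Theorem 2.17]{FLT2}.

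\begin{cor}\label{cor:kls}
Let $\lambda=(k,\ell^s)$. Let $\s$ be colour-semistandard, with $w_i$ entries of colour $i+1$ in its first row for $i\in[1,s]$. The coefficient of $e_\s$ in the expansion of $f_{\upa{\lambda}{m}}$ in the standard basis is
\[
(-1)^{\sum_i(s-i)w_i}\ \frac{w_1!\dotsm w_s!\,(k-\ell+s)!}{(k-\ell+s+w_1+\dots+w_s)!}.
\]
\end{cor}

\begin{proof}
In a colour-semistandard tableau, all entries of colour $1$ lie in the first row, and row $i\ge2$ contains only the colours $i$ and $i+1$. Suppose that $\vv$ is colour-semistandard and $\{\gamma\s\}=\{\vv\}$ with $\gamma\in C_\s$. Then the colours increase down each column of $\gamma\s$, so $\gamma=1$. By \eqref{E:pairing}, the required coefficient is therefore $\Phi(P_\s)$.

Exactly $w_i$ columns of $\s$ have type $(i+1,s+1,s+2)$, and the other columns have minor $1$ at $G$. Put $W_i=w_1+\dots+w_i$. Since $c_{i+1}=k-\ell+i$, Lemma \ref{lem:minors} and \eqref{E:beta} give
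\[
\Phi(P_\s)=\prod_{i=1}^s\frac{(-1)^{(s-i)w_i}(k-\ell+i)\,w_i!}{(k-\ell+i+W_{i-1})\dotsm(k-\ell+i+W_i)}.
\]
Together, the denominators contain each integer in $[k-\ell+1,k-\ell+s+W_s]$ exactly once.
\end{proof}

We now come to the denominator for arbitrary $\lambda$.

\begin{thm}\label{thm:row}
Let $\mathcal Z$ be the set of integer sequences $z_2<\dots<z_r\le\lambda_1+r-1$ with $c_l\le z_l\le c_l+m$ for all $l$. Then
\[
\dd_{\upa{\lambda}{m}}=\frac{\lcm\{z_2\dotsm z_r\mid z\in\mathcal Z\}}{c_2\dotsm c_r}=\frac{\pi_1(\lambda)}{\gcd_\kappa\pi_1(\kappa)},
\]
where $\kappa$ runs over the partitions with $\kappa_1=\lambda_1$ and $0\le\lambda_l-\kappa_l\le m$ for all $l$.
\end{thm}

\begin{proof}
Since $(c_2,\dots,c_r)\in\mathcal Z$, the middle expression is the least common denominator of the numbers $\prod_lc_l/z_l$, for $z\in\mathcal Z$. We compare it with that of the numbers $\Phi(P_\s)$.

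Suppose that $P_\s(G)\ne0$. For $l\in[2,r]$, let $a_l$ and $b_l$ count the columns of $\s$ of type $(i,k,j)$ with $i=l$ and with $i<l\le k$ respectively. Put $u_l=a_l+b_l$ and $b_{r+1}=0$. By Lemma \ref{lem:minors} and \eqref{E:beta},
\begin{equation}\label{E:coefficient}
\Phi(P_\s)=\pm\prod_{l=2}^r\frac{c_l\,a_l!}{(c_l+b_l)\dotsm(c_l+u_l)}.
\end{equation}
The last expression in \eqref{E:beta} shows that this is an integer combination of the products $\prod_lc_l/z_l$ with $z_l\in[c_l+b_l,c_l+u_l]$. We check that all such $z$ lie in $\mathcal Z$.

If every column were plain, there would be $\nu_1+\dots+\nu_l$ entries of colour at most $l$. There are in fact $m$ fewer, so exactly $m$ columns have a type with $i\le l<j$. Thus $u_l\le m$. Next, $u_l-b_{l+1}$ is the number of columns of length $l$ that are not plain, so it is at most $\lambda_l-\lambda_{l+1}$. This says that $c_l+u_l<c_{l+1}+b_{l+1}$ for $l<r$, and that $c_r+u_r\le\lambda_1+r-1$. Hence $z\in\mathcal Z$, and $\dd_{\upa{\lambda}{m}}$ divides the middle expression.

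Conversely, let $z\in\mathcal Z$, and put $u_l=z_l-c_l$ and $u_{r+1}=0$. Then $u_l\in[0,m]$ and $u_l-u_{l+1}\le\lambda_l-\lambda_{l+1}$. For each $x\in[1,m]$, let $[i_1,k_1],\dots,[i_q,k_q]$ be the maximal intervals contained in $\{l\in[2,r]\mid u_l\ge x\}$, in increasing order. Take columns of the types
\[
(1,1,i_1),\ (i_1,k_1,i_2),\ \dots,\ (i_q,k_q,r+1),
\]
or a single column of type $(1,1,r+1)$ if $q=0$. Over all $x$, this uses $m$ columns of length $1$, and $\max(0,u_l-u_{l+1})$ columns of each length $l\ge2$. The diagram $[\nu]$ has room for these, and we make its other columns plain.

Compared with plain columns, each $x$ replaces one colour $1$ by one colour $r+1$. So this colouring comes from a $\nu$-tableau $\s$, and $a_l+b_l=u_l$ for this tableau. By \eqref{E:coefficient},
\[
\prod_l\frac{c_l}{z_l}=\pm\Phi(P_\s)\prod_l\binom{z_l-1}{a_l}.
\]
Hence $\dd_{\upa{\lambda}{m}}\prod_lc_l/z_l$ is an integer, which proves the first equality.

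Finally, the substitution $z_l=\lambda_1-\kappa_l+l-1$ matches $\mathcal Z$ with the stated partitions $\kappa$. The hook lengths in the first row of $\kappa$ form the complement of $\{z_2,\dots,z_r\}$ in $[1,\lambda_1+r-1]$. So $z_2\dotsm z_r=(\lambda_1+r-1)!/\pi_1(\kappa)$, and the second equality follows.
\end{proof}

\begin{eg}
Let $\lambda=(3,3,2,2)$, so that $(c_2,c_3,c_4)=(1,3,4)$. The least common multiple in Theorem \ref{thm:row} is $120$ for $m=1$, and $720$ for $m=2$. Thus $\dd_{\upa{\lambda}{1}}=10$, as found in \cite{FLT2}, and $\dd_{\upa{\lambda}{2}}=60$. For the latter, Proposition \ref{prop:FLT}(3) gives only the bound $180$.
\end{eg}

\begin{rem}
The members of $\mathcal Z$ are the bases of a transversal matroid, so one of them simultaneously contains the largest possible number $N_k$ of multiples of $p^k$ for every $k$. Hence $v_p(\dd_{\upa{\lambda}{m}})=\sum_{k\ge1}\bigl(N_k-\#\{l\mid p^k\text{ divides }c_l\}\bigr)$.
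\end{rem}

\begin{cor}\label{cor:rows}
In the notation of Theorem \ref{thm:summary}, $\dd$ divides $\dd_1\dotsm\dd_{r-1}$, with equality if $\nu_i>\lambda_i$ for at most one $i<r$. We have $\dd_i=1$ if $\nu_i=\lambda_i$, and no prime factor of $\dd_i$ exceeds $(\nu_i-i)-(\lambda_r-r)$.
\end{cor}

\begin{proof}
Clearly $\dd_i=1$ if $\nu_i=\lambda_i$. Otherwise Theorem \ref{thm:row} gives $\dd_i=\dd_{\upa{(\lambda_i,\dots,\lambda_r)}{\nu_i-\lambda_i}}$, and the integers $z_l$ occurring there are at most $(\nu_i-i)-(\lambda_r-r)$. The divisibility follows by applying parts (3) and (2) of Proposition \ref{prop:FLT} alternately, and then part (1) to the last row. The equality follows from parts (1) and (2).
\end{proof}

\section{Young's seminormal basis vector $f_{\upI{\lambda}{\nu}}$ at large primes}\label{sec:large}

We shall bound $\dd_{\upI{\lambda}{\nu}}$ on both sides by denominators of intertwining operators between skew modules, and then compute the $p$-parts of those.

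Let $\HH_d$ be the degenerate affine Hecke algebra over $\ZZ$. It is generated by $\sym d$ and commuting elements $x_1,\dots,x_d$, subject to $x_{i+1}\bs_i=\bs_ix_i+1$ and $x_j\bs_i=\bs_ix_j$ for $j\ne i,i+1$. For a skew diagram $\sigma$ with $d$ nodes, let $V_\sigma$ be the $\QQ\HH_d$-module with basis $\{f_\s\mid\s\in\Std(\sigma)\}$ on which $\bs_i$ acts by \eqref{E:seminormal} and $x_kf_\s=\res_\s(k)f_\s$; see \cite{Ram}. Let $\t^\sigma$ be filled row by row. Put $e_\s=d(\s)f_{\t^\sigma}$ for $\s\in\Std(\sigma)$, and let $S_\sigma$ be the $\ZZ$-span of these vectors.

Suppose that $\sigma=\alpha/\kappa$ with $\alpha\subseteq\nu$, and put $k=|\kappa|$. For $\s\in\Std(\sigma)$, let $\hat\s\in\Std(\nu)$ be obtained by filling $\kappa$ with $\t^\kappa$, filling $\sigma$ with the entries of $\s$ increased by $k$, and filling $\nu/\alpha$ row by row. We identify $f_\s$ with $f_{\hat\s}$, letting $\bs_i$ and $x_i$ act on $S^\QQ_\nu$ as $\bs_{k+i}$ and $L_{k+i}$. Let $\mathcal U$ be the set of $\vv\in\Std(\nu)$ such that $\Shape(\vv{\downarrow_k})\unrhd\kappa$ and $\Shape(\vv{\downarrow_{|\alpha|}})\unrhd\alpha$, with at least one relation strict. Let $W$ be the span of $\{f_\vv\mid\vv\in\mathcal U\}$.

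\begin{lem}\label{lem:skew}
The space $W$ is also spanned by $\{e_\vv\mid\vv\in\mathcal U\}$, and $e_{\hat\s}\equiv e_\s\pmod W$ for all $\s\in\Std(\sigma)$. The vectors $e_\s$ form a basis of $V_\sigma$, and $S_\sigma$ is stable under $\HH_d$.
\end{lem}

\begin{proof}
The first assertion holds because $\mathcal U$ is upward closed for $\unrhd$. By \eqref{E:seminormal}, $W$ is stable under $\HH_d$.

Let $\uu=\widehat{\t^\sigma}$. It is the largest standard tableau whose subtableaux on $[1,k]$ and $[1,|\alpha|]$ have shapes $\kappa$ and $\alpha$. So every standard $\vv\rhd\uu$ lies in $\mathcal U$, and $e_\uu\equiv f_\uu\pmod W$. Applying $d(\s)$ gives the stated congruence. The $e_{\hat\s}$ and the $e_\vv$ with $\vv\in\mathcal U$ are distinct members of the standard basis of $S^\ZZ_\nu$. Hence the $e_\s$ are linearly independent, and $S_\sigma=V_\sigma\cap(S^\ZZ_\nu+W)$, which is stable.
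\end{proof}

For an $\HH_m$-module $X$ and an $\HH_b$-module $X'$, the induced $\HH_{m+b}$-module is
\[
X\circ X'=\bigoplus_w w\otimes X\otimes X',
\]
where $w$ runs over the \emph{shuffles}, that is, the permutations increasing on $[1,m]$ and on $[m+1,m+b]$. Let $w_0$ be the longest shuffle.

Suppose that a skew diagram is the union of $\sigma$ and $\tau$, with $\sigma$ strictly above and strictly to the right of $\tau$. The $f_\s$ for which $\s$ has its smallest entries in $\sigma$ span a copy of $V_\sigma\otimes V_\tau$. The induced map takes the vectors $w\otimes e_{\s_1}\otimes e_{\s_2}$ bijectively to the basis vectors $e_\s$, so that
\begin{equation}\label{E:induced}
S_{\sigma\cup\tau}\cong S_\sigma\circ S_\tau.
\end{equation}

We recall the standard intertwiners; see \cite[\S3.8]{Kleshchev}. The elements $\phi_i=\bs_i+(x_i-x_{i+1})^{-1}$ of the localised algebra satisfy the braid relations, and $\phi_i^2=1-(x_i-x_{i+1})^{-2}$. Their product $\phi_w$ along a reduced expression of $w$ satisfies $\phi_wx_i=x_{w(i)}\phi_w$. It has the form $\tilde\phi_w\prod(x_i-x_j)^{-1}$, where $\tilde\phi_w\in\HH_{m+b}$ and the product is over the inversions of $w$.

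Now work over a field, and assume that $x_i-x_j$ is invertible on $X\otimes X'$ whenever $i\le m<j$. For a shuffle $w$, the vector $\phi_w(1\otimes v\otimes v')$ is then defined, and equals $w\otimes v\otimes v'$ plus terms involving shorter shuffles. Consequently
\begin{equation}\label{E:decomposition}
X\circ X'=\bigoplus_w\phi_w(1\otimes X\otimes X').
\end{equation}
There is a homomorphism $R:X'\circ X\to X\circ X'$ with $R(1\otimes v'\otimes v)=\phi_{w_0}(1\otimes v\otimes v')$. This vector is the component of $w_0\otimes v\otimes v'$ in the summand of \eqref{E:decomposition} indexed by $w_0$.

If $\sigma$ and $\tau$ have no residue in common, we obtain in this way $R_{\sigma,\tau}:V_\tau\circ V_\sigma\to V_\sigma\circ V_\tau$. Let $\delta(\sigma,\tau)$ be the least positive integer $k$ such that $kR_{\sigma,\tau}$ maps $S_\tau\circ S_\sigma$ into $S_\sigma\circ S_\tau$. The formula for $\phi_i^2$ shows that
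\begin{equation}\label{E:unitarity}
R_{\sigma,\tau}R_{\tau,\sigma}=\prod_{A\in\sigma,\ A'\in\tau}\bigl(1-(\res A-\res A')^{-2}\bigr)\cdot\mathrm{id}.
\end{equation}

\begin{prop}\label{prop:poles}
If $\sigma$ and $\tau$ have no residue in common, then $\delta(\sigma,\tau)$ divides $\prod_{z\ne0}z^{\Lambda_z(\sigma,\tau)}$.
\end{prop}

\begin{proof}
Put $m=|\sigma|$ and $b=|\tau|$. Let $u$ be an indeterminate. Extend scalars to $\QQ(u)$, let each $x_k$ act on $V_\sigma$ as $x_k+u$, and let $R(u)$ be the resulting intertwiner. Consider the matrix of $v'\otimes v\mapsto R(u)(1\otimes v'\otimes v)$ with respect to bases of the lattices. By Cramer's rule, its entries are quotients of polynomials in $\ZZ[u]$, with monic denominators whose roots are nonzero integers. At $u=0$ we recover $R_{\sigma,\tau}$.

We show that the pole at $u=-z$ has order at most $\Lambda=\Lambda_z(\sigma,\tau)$. It then follows that the entries of $\prod_z(u+z)^{\Lambda_z(\sigma,\tau)}R(u)$ are polynomials. They lie in $\ZZ[u]$ because the denominators are monic, and setting $u=0$ proves the proposition.

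Put $\varepsilon=u+z$, and let $\mathcal O$ be the localisation of $\QQ[u]$ at $(\varepsilon)$. For $\psi\in\mathcal O[T]$, the operator
\[
Z_\psi=\sum_{A\in\sigma}\psi(\res A+u)-\sum_{k=b+1}^{b+m}\psi(x_k)
\]
preserves the $\mathcal O$-span of $S_\sigma\circ S_\tau$. The vectors $\phi_w(1\otimes f_{\s_1}\otimes f_{\s_2})$ form a basis of eigenvectors for $Z_\psi$. To such a vector attach the initial subdiagram $\sigma'$ of $\sigma$ whose entries in $\s_1$ are moved by $w$ into the first $b$ places. Attach also the final subdiagram $\tau'$ of $\tau$ whose entries in $\s_2$ are moved into the last $m$ places. Then $|\sigma'|=|\tau'|$, both are empty exactly when $w=w_0$, and the eigenvalue is
\[
\sum_{A\in\sigma'}\psi(\res A+u)-\sum_{A'\in\tau'}\psi(\res A').
\]

If $(\sigma',\tau')$ is not a $z$-pair, then some $\psi\in\QQ[T]$ makes this eigenvalue a unit $\zeta$ of $\mathcal O$. The operator $1-\zeta^{-1}Z_\psi$ is defined over $\mathcal O$ and kills the vector.

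All the nonempty $z$-pairs can be treated together. By the second expression in \eqref{E:rank}, there are integers $\omega_y$ such that $\rk\sigma'=\sum_y\omega_yn_y(\sigma')$ for every initial subdiagram $\sigma'$ of $\sigma$. The polynomials $(T-y+z)(T-y-u)$, for distinct integers $y$, are comaximal in $\mathcal O[T]$. So we may choose $\psi$ congruent to $\omega_y(T-y+z)$ modulo this polynomial, for each residue $y$ of $\sigma$. Then $\psi(y-z)=0$ and $\psi(y+u)=\varepsilon\omega_y$. The eigenvalue of $Z_\psi$ at a $z$-pair is therefore $\varepsilon\rk\sigma'$, and the operator
\[
\prod_{j=1}^{\Lambda}\Bigl(1-\frac{Z_\psi}{j\varepsilon}\Bigr)
\]
kills every basis vector attached to a nonempty $z$-pair.

Each of the operators above fixes the basis vectors with $w=w_0$. Their product is thus the projection onto the summand of \eqref{E:decomposition} indexed by $w_0$, and it has a pole of order at most $\Lambda$. The same then holds for $R(u)$.
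\end{proof}

\begin{lem}\label{lem:add}
Suppose that $S_\sigma/pS_\sigma$ is a simple module. Let $\tau=\tau_1\cup\tau_2$ be a skew diagram having no residue in common with $\sigma$, where $\tau_1$ is strictly above and strictly to the right of $\tau_2$. Then
\[
v_p(\delta(\sigma,\tau))=v_p(\delta(\sigma,\tau_1))+v_p(\delta(\sigma,\tau_2)).
\]
\end{lem}

\begin{proof}
Let $X,X_1,X_2$ be the reductions modulo $p$ of $S_\sigma,S_{\tau_1},S_{\tau_2}$, and let $R_j:X_j\circ X\to X\circ X_j$ be the reduction of $\delta(\sigma,\tau_j)R_{\sigma,\tau_j}$. This map is nonzero: by minimality if $p$ divides $\delta(\sigma,\tau_j)$, and by its term at $w_0$ otherwise. Factorising $\phi_{w_0}$ and using \eqref{E:induced}, we get $R_{\sigma,\tau}=(R_{\sigma,\tau_1}\circ1)(1\circ R_{\sigma,\tau_2})$. It therefore suffices to prove that $(R_1\circ1)(1\circ R_2)\ne0$.

Suppose not. Then $X_1\circ\im R_2\subseteq(\ker R_1)\circ X_2$ inside $X_1\circ X\circ X_2$. Take a nonzero element $\sum_ww\otimes\eta_w$ of $\im R_2$, with $\eta_w\in X\otimes X_2$. The shuffles $w$, shifted by $|\tau_1|$, are distinct shuffles for the product $(X_1\circ X)\circ X_2$. Hence $X_1\otimes\eta_w\subseteq(\ker R_1)\otimes X_2$ for every $w$.

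Applying a suitable linear form on $X_2$, we find $0\ne v\in X$ with $1\otimes X_1\otimes v\subseteq\ker R_1$. The vectors $v$ with this property form a submodule, which must be $X$. So $R_1=0$, a contradiction.
\end{proof}

For the rest of the section, we use the notation of Theorem \ref{thm:summary}. Put $\sigma=\nu/\lambda$, let $a$ be the last row meeting $\sigma$, and let $\lambda^\top=(\lambda_1,\dots,\lambda_a)$. The residues of $\sigma$ lie in $[\lambda_a-a+1,\lambda_a-a+h]$, and those of $\lambda/\lambda^\top$ are less than $\lambda_a-a$.

\begin{lem}\label{lem:compare}
Let $\lambda^\top\subseteq\kappa\subseteq\lambda\subseteq\alpha\subseteq\nu$. Then
\[
\delta(\alpha/\lambda,\lambda/\kappa)\ \big|\ \delta(\sigma,\lambda/\kappa)\ \big|\ \dd
\qquad\text{and}\qquad
\dd\ \big|\ \dd_{\upI{\lambda^\top}{\nu}}\,\delta(\sigma,\lambda/\lambda^\top).
\]
\end{lem}

\begin{proof}
By \eqref{E:induced}, $S_{\alpha/\kappa}=S_{\alpha/\lambda}\circ S_{\lambda/\kappa}$. Let $\mathcal T_\alpha$ be the set of $\s\in\Std(\alpha/\kappa)$ whose smallest entries fill $\lambda/\kappa$. The $e_\s$ with $\s\in\mathcal T_\alpha$ are the vectors $w_0\otimes e_{\s_1}\otimes e_{\s_2}$. The idempotent $\Pi_\lambda$ is diagonal in the seminormal basis, so it preserves both $W$ and $V_{\alpha/\kappa}$. Comparing residue sequences, we see that on $V_{\alpha/\kappa}$ it is the projection onto the summand of \eqref{E:decomposition} indexed by $w_0$. Thus $\delta(\alpha/\lambda,\lambda/\kappa)$ is the least common denominator of the coefficients of the vectors $\Pi_\lambda e_\s$, for $\s\in\mathcal T_\alpha$.

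By Lemma \ref{lem:skew}, the coefficient of $e_{\s'}$ in $\Pi_\lambda e_\s$ equals that of $e_{\hat\s'}$ in $\Pi_\lambda e_{\hat\s}$. Every pair $(\hat\s,\hat\s')$ arising for $\alpha$ also arises for $\nu$, which gives the first divisibility.

For $\s\in\mathcal T_\nu$, we have $\hat\s=w\cdot\upI{\lambda}{\nu}$ with $w$ preserving $[1,|\lambda|]$. Such a $w$ commutes with $\Pi_\lambda$, so $\Pi_\lambda e_{\hat\s}=wf_{\upI{\lambda}{\nu}}$ by \eqref{E:projection}. This gives the second divisibility.

Finally, take $\kappa=\lambda^\top$ and $\alpha=\nu$. Then $\upI{\lambda}{\nu}=\hat\s$ for some $\s\in\mathcal T_\nu$. The vectors $f_{\upI{\lambda}{\nu}}$ and $\Pi_\lambda e_\s$ lie in $V_{\nu/\kappa}$ and agree modulo $W$, so they are equal. Hence $\delta(\sigma,\lambda/\kappa)f_{\upI{\lambda}{\nu}}\in S_{\nu/\kappa}$. This lattice is spanned by images of $f_{\upI{\kappa}{\nu}}$ under permutations, so multiplication by $\dd_{\upI{\kappa}{\nu}}$ takes it into $S^\ZZ_\nu$.
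\end{proof}

\begin{thm}\label{thm:large}
If $p>h$ is a prime, then $v_p(\dd_{\upI{\lambda}{\nu}})=\sum_{z\ge1}\Lambda_z\,v_p(z)$.
\end{thm}

\begin{proof}
We begin with the upper bound. By Corollary \ref{cor:rows}, applied to $\lambda^\top\subseteq\nu$, no prime factor of $\dd_{\upI{\lambda^\top}{\nu}}$ exceeds $h$. We have $\Lambda_z(\sigma,\lambda/\lambda^\top)=0$ for $z\le0$, and $\Lambda_z(\sigma,\lambda/\lambda^\top)\le\Lambda_z$ for $z\ge1$ by Lemma \ref{lem:matching}. So Lemma \ref{lem:compare} and Proposition \ref{prop:poles} give $v_p(\dd)\le\sum_z\Lambda_zv_p(z)$.

For the lower bound, we first check that $S_\sigma/pS_\sigma$ is simple. For tableaux of shape $\sigma$, the integer $\varrho$ in \eqref{E:seminormal} satisfies $1\le|\varrho|<h$. So $\varrho$ is a unit of $\ZP$, as is $1-\varrho^{-2}$ when $|\varrho|\ge2$. Therefore the $f_\s$ form a basis of $\ZP\otimes S_\sigma$, and each of them generates this module. Their residue sequences remain distinct modulo $p$, so every nonzero submodule of $S_\sigma/pS_\sigma$ contains one of them. This proves simplicity.

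Let $z_1<\dots<z_k$ be the positive multiples of $p$ with $\Lambda_{z_j}>0$. For each $j$, choose a $z_j$-pair $(\sigma_j,\tau_j)$ of rank $\Lambda_{z_j}$ as in Lemma \ref{lem:matching}. Since $z_j>h$, the residues of $\tau_j$ are less than $\lambda_a-a$. As $\tau_j$ is a final subdiagram of $[\lambda]$, it then avoids the first $a$ rows. So $\tau=\tau_1\cup\dots\cup\tau_k$ equals $\lambda/\kappa$ for some $\kappa\supseteq\lambda^\top$.

The residues of $\tau_j$ exceed those of $\tau_{j+1}$ by at least $p-h+1\ge2$. Hence $\tau_j$ lies strictly above and strictly to the right of $\tau_{j+1}$. Lemmas \ref{lem:compare} and \ref{lem:add} now give
\[
v_p(\dd)\ge v_p(\delta(\sigma,\tau))=\sum_jv_p(\delta(\sigma,\tau_j))\ge\sum_jv_p(\delta(\sigma_j,\tau_j)).
\]

Fix $j$, and write $z=z_j$ and $n_y=n_y(\sigma_j)$. For $A\in\sigma_j$ and $A'\in\tau_j$, we have $\res A-\res A'=z+c$ with $|c|<h$. The corresponding factor in \eqref{E:unitarity} is $(z+c-1)(z+c+1)/(z+c)^2$. Its valuation is $-2v_p(z)$ if $c=0$, is $v_p(z)$ if $c=\pm1$, and is $0$ otherwise. By \eqref{E:rank}, the whole product has valuation
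\[
-2v_p(z)\Bigl(\sum_yn_y^2-\sum_yn_yn_{y+1}\Bigr)=-2\Lambda_zv_p(z).
\]
It follows that
\[
v_p(\delta(\sigma_j,\tau_j))+v_p(\delta(\tau_j,\sigma_j))\ge2\Lambda_zv_p(z).
\]

The only multiple $z'$ of $p$ for which $\Lambda_{z'}(\tau_j,\sigma_j)$ can be nonzero is $z'=-z$. The components of $\sigma_j$ and $\tau_j$ are translates, so $\Lambda_{-z}(\tau_j,\sigma_j)=\Lambda_z(\sigma_j,\tau_j)\le\Lambda_z$. By Proposition \ref{prop:poles}, $v_p(\delta(\tau_j,\sigma_j))\le\Lambda_zv_p(z)$. Therefore $v_p(\delta(\sigma_j,\tau_j))\ge\Lambda_zv_p(z)$, and summing over $j$ completes the proof.
\end{proof}

\begin{eg}\label{eg:large}\hfill
\begin{enumerate}
\item Let $\lambda=(k,k,1)$ and $\nu=(k+1,k+1,1)$ with $k\ge2$, so that $h=2$. For $z>2$, the only nonzero $\Lambda_z$ is $\Lambda_{k+2}=1$. So $\dd$ and $k+2$ have the same odd part. The bound of Corollary \ref{cor:rows} is $2(k+1)(k+2)$, which can have extra large prime factors.
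\item Let $\lambda=(2p-1,p)$ and $\nu=(3p-1,p)$, so that $h=p$. Among the multiples $z$ of $p$, the only nonzero $\Lambda_z$ is $\Lambda_{2p}=1$. But $\dd=\lcm[p,2p]/p$ by Theorem \ref{thm:row}, so $v_p(\dd)=v_p(2p)-1$. Thus Theorem \ref{thm:large} fails for $p=h$.
\end{enumerate}
\end{eg}

\section{Gram matrices and the splitting problem}\label{sec:last}

Let $g_\lambda$ be the greatest common divisor of the numbers $\langle e_\s,e_{\s'}\rangle$, for $\lambda$-tableaux $\s$ and $\s'$. Up to a twist by the sign, $S^\ZZ_\lambda$ is James's Specht module for the conjugate partition $\lambda'$. So $g_\lambda$ is the number $g^{\lambda'}$ of \cite[\S10]{James}, and $v_p(g_\lambda)$ is the Schaper number of $\lambda'$. The quotient $\hh^\lambda/g_\lambda$ below also arises from the duality of elementary divisors in \cite{KN}.

\begin{thm}\label{thm:gram}
Let $\lambda\subseteq\nu$, where $\lambda$ has $r$ nonzero parts. Then $\dd_{\upI{\lambda}{\nu}}$ divides $\hh^\lambda/g_\lambda$, with equality if $\nu_r\ge|\lambda|$.
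\end{thm}

\begin{proof}
Put $n=|\lambda|$ and $\t=\upI{\lambda}{\nu}$. The Young symmetrizer $Y=\sum\sgn(\gamma)w\gamma$, summed over $w\in R_{\t^\lambda}$ and $\gamma\in C_{\t^\lambda}$, satisfies $Y=Y\Pi_\lambda$ and $Yf_{\t^\lambda}=\hh^\lambda f_{\t^\lambda}$. By \eqref{E:seminormal}, the map $f_{\t^\lambda}\mapsto f_\t$ extends to a homomorphism of $\QQ\sym n$-modules. So $Ye_\t=\hh^\lambda f_\t$ by \eqref{E:projection}. Collecting terms with the help of \eqref{E:pairing}, we obtain
\begin{equation}\label{E:gram}
\hh^\lambda f_\t=\sum_{\{\s\}}\langle e_\s,e_{\t^\lambda}\rangle\,e_{\s\uparrow^\nu},
\end{equation}
summed over the row tabloids of shape $\lambda$. The coefficients on the right have greatest common divisor $g_\lambda$. Pairing with $[\t]$ shows that $g_\lambda$ divides $\hh^\lambda$, and then $\dd_\t$ divides $\hh^\lambda/g_\lambda$.

Suppose that $\nu_r\ge n$, and fix $\s$. Rearrange the rows of $\s{\uparrow^\nu}$ to obtain a tableau $\vv$ having $k$ in column $k$ for every $k\le n$. If $\gamma\in C_\vv$ and $\{\gamma\vv\}=\{\s'{\uparrow^\nu}\}$, then $\gamma$ fixes every entry greater than $n$. Each column has at most one other entry, so $\gamma=1$ and $\{\s'\}=\{\s\}$. Pairing \eqref{E:gram} with $[\vv]$ therefore gives $\langle f_\t,[\vv]\rangle=\langle e_\s,e_{\t^\lambda}\rangle/\hh^\lambda$. As $\s$ was arbitrary, $\hh^\lambda/g_\lambda$ divides $\dd_\t$.
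\end{proof}

We return to the morphism $\iota_{\lambda,\mu}$, for $\mathrm{GL}_N$ with $N\ge|\lambda|+|\mu|$. By \cite[Theorem 3.8]{FLT1}, it splits over $\ZP$ if and only if $p\nmid\hh^{\lambda+\mu}/\theta_{\lambda,\mu}$, where $\theta_{\lambda,\mu}$ is the greatest common divisor of the coefficients of a certain product of Young symmetrizers. If the last column of $[\lambda]$ is at least as long as the first column of $[\mu]$, then $\theta_{\lambda,\mu}=\hh^\lambda\hh^\mu/\dd_{\upI{\lambda}{\lambda+\mu}}$ by \cite[Theorem 3.13]{FLT1}.

\begin{cor}\label{cor:split}\hfill
\begin{enumerate}
\item For all $\lambda$, $m$ and $p$, the morphism $\iota_{\lambda,(m)}$ splits over $\ZP$ if and only if
\[
v_p\bigl(\pi_1(\lambda+(m))\bigr)\le v_p\bigl(m!\,\pi_1(\kappa)\bigr)
\]
for every partition $\kappa$ with $\kappa_1=\lambda_1$ and $0\le\lambda_l-\kappa_l\le m$ for all $l$.
\item Suppose that the last column of $[\lambda]$ is at least as long as the first column of $[\mu]$, and that $p$ exceeds every hook length of $\mu$. Define $c_{ij}$ and $\rho_z$ for $\nu=\lambda+\mu$. Then $\iota_{\lambda,\mu}$ splits over $\ZP$ if and only if
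\[
\rho_z=\#\{(i,j)\mid c_{ij}+\mu_i=z\}
\]
for every positive multiple $z$ of $p$.
\end{enumerate}
\end{cor}

\begin{proof}
Below the first row, $\lambda$ and $\lambda+(m)$ have the same hook lengths. So Theorem \ref{thm:row}, whose second formula is trivially true when $\lambda$ has one row, gives
\[
\frac{\hh^{\lambda+(m)}}{\theta_{\lambda,(m)}}=\frac{\pi_1(\lambda+(m))}{m!\,\gcd_\kappa\pi_1(\kappa)}.
\]
This proves (1).

For (2), let $z>h$. Row $i$ of $\lambda$ has a hook of length $z$ unless $c_{ij}=z$ for some $j$. Row $i$ of $\nu$ has one unless $\nu_i-i-z\in\BB(\nu)$. Now $\nu_i-i-z<\lambda_a-a$, where $a$ is the number of rows of $\mu$, and $\BB(\nu)$ agrees with $\BB(\lambda)$ in this range. So the last condition says that $c_{ij}+\mu_i=z$ for some $j$. Since $p\nmid\hh^\mu$, Theorem \ref{thm:large} gives
\[
v_p\bigl(\hh^\nu/\theta_{\lambda,\mu}\bigr)=\sum_{z\ge1}v_p(z)\bigl(\rho_z-\#\{(i,j)\mid c_{ij}+\mu_i=z\}\bigr).
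\]
Every term is nonnegative by the definition of $\rho_z$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:summary}]
The three parts are Corollary \ref{cor:rows}, Theorem \ref{thm:large} and Theorem \ref{thm:gram} respectively.
\end{proof}

\begin{rem}
If $r\ge2$ and $\nu_r\ge|\lambda|$, then no hook length of $\lambda$ exceeds $h$. So in the range where Theorem \ref{thm:gram} gives equality, the prime factors of $\dd$ are all among those excluded from Theorem \ref{thm:large}. Our results still give a divisor of $g_\lambda$. Comparing parts (1) and (3) of Theorem \ref{thm:summary} for large $\nu$ shows that
\[
\prod_{i=1}^r\gcd\{\pi_i(\kappa)\mid\kappa\subseteq\lambda,\ \kappa_j=\lambda_j\text{ for }j\le i\}
\]
divides $g_\lambda$ for every partition $\lambda$.
\end{rem}

\end{document}
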